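\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\rt}{r_{<}}
\newcommand{\chit}{\chi_{<}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\blk}[1]{\langle #1\rangle}

\title{Ordered matchings in many colors via pseudorandom multiscale colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\rt(H;q)$ for the $q$-color ordered Ramsey number of an ordered graph
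$H$. We show that, for each fixed $q\ge2$, a uniformly random ordered matching
$M$ on $n$ vertices with interval chromatic number two asymptotically almost
surely has
\[
   \rt(M;q)=n^{q/2+1+o(1)},
\]
and that every such matching has
$\rt(M;q)\le n^{(1/2+\eps)q+O_\eps(1)}$ for every $\eps>0$.
The leading constant in the exponent is therefore $1/2$, both typically and in
the worst case. This answers a question of Balko and Grinerov\'a, whose bounds
placed the constant between $1/4$ and $1$. The lower bound applies the coarse
encoding and permutation avoidance method of Chen, Lin and You to a blow-up
of a new multiscale coloring. The upper bounds remove the colors one at a time,
refining rows and columns in turn.
\end{abstract}

\section{Introduction}

In an \emph{ordered graph} the vertices carry a linear order, and a
\emph{copy} of one ordered graph in another is required to respect it. The
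\emph{ordered Ramsey number} $\rt(H;q)$ is the smallest $N$ for which a
monochromatic copy of $H$ appears whenever the edges of the complete graph on
$[N]=\{1,\dots,N\}$ receive $q$ colors. The \emph{interval chromatic number}
$\chit(H)$ is the smallest number of independent intervals that cover $V(H)$.
All our matchings are perfect.

The general theory of these numbers is due to Balko, Cibulka, Kr\'al and
Kyn\v{c}l~\cite{BCKK} and to Conlon, Fox, Lee and Sudakov~\cite{CFLS}. Both
papers found ordered matchings whose Ramsey numbers are superpolynomial, and
Li~\cite{Li} recently showed that they grow much faster still with three or
more colors. For interval chromatic number two the growth is polynomial, and
the task is to find the exponent. With two colors the upper bound is
$O(n^2)$~\cite{CFLS}, and this is nearly attained by a typical matching.

\begin{theorem}[Balko, Jel\'inek and Valtr~\cite{BJV}]\label{thm:BJV}
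Asymptotically almost surely, a uniformly random ordered matching $M$ on $n$
vertices with $\chit(M)=2$ has $\rt(M;2)=\Omega(n^2/\log^2n)$.
\end{theorem}

For more colors, Balko and Grinerov\'a showed that the largest exponent is
linear in $q$.

\begin{theorem}[Balko and Grinerov\'a; see~{\cite[Section~3]{BG}}]\label{thm:BG}
Let $q\ge2$. Every ordered matching $M$ on $n$ vertices with $\chit(M)=2$ has
$\rt(M;q)\le4(n/2)^q$. For large even $n$, some such matching has
\[
   \rt(M;q)=\Omega_q\left(\frac{n^{q/4}}{(\log n)^q}\right).
\]
\end{theorem}

For three colors, these two theorems leave the exponent anywhere between $2$
and $3$. Balko and Grinerov\'a asked for the leading constant in the exponent,
and in~\cite{BG} they again call for better multicolor lower bounds.

\begin{problem}[Balko and Grinerov\'a, Problem~11 in~\cite{Survey}]\label{prob}
For $q\ge3$, find the constant $c$ such that $\rt(M;q)=n^{cq+o(1)}$ for ordered
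matchings $M$ on $n$ vertices with $\chit(M)=2$.
\end{problem}

Some of these matchings, such as the nested one, have linear Ramsey number, so
the question concerns either a typical matching or the worst one. If $n=2m$,
the matchings in question are
\[
   M_\pi=\{\{a,m+\pi(a)\}:a\in[m]\},
\]
where $\pi$ runs over the permutations of $[m]$. Our main result gives the
exact exponent for almost all $\pi$ and every number of colors.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all fixed
$q\ge2$ and $\eps>0$. Asymptotically almost surely, a uniformly random ordered
matching $M$ on $n$ vertices with $\chit(M)=2$ has
\[
   n^{q/2+1-\eps}\le\rt(M;q)\le\bigl(C\sqrt n\log n\bigr)^{q+2}.
\]
\end{theorem}

Thus the exponents for $q=2,3,4,\dots$ are $2,\frac52,3,\dots$. Our second
result shows that no matching has a larger leading constant.

\begin{theorem}\label{thm:all}
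For every $\eps>0$ there are $C_\eps$ and $n_\eps$ such that, for all $q\ge2$,
every ordered matching $M$ on $n\ge n_\eps$ vertices with $\chit(M)=2$ has
\[
   \rt(M;q)\le n^{(1/2+\eps)q+C_\eps}.
\]
\end{theorem}

Together the two theorems show that the exponent of the largest Ramsey number
is $(\frac12+o(1))q$ as $q\to\infty$. So the leading constant in
Problem~\ref{prob} is $1/2$ under either reading.

The lower bound follows a strategy that Chen, Lin and You~\cite{CLY} devised
for matchings versus triangles. One blows up a pseudorandom coloring, records
only a coarse profile of each potential embedding, and shows that each profile
forbids many cells to $\pi$. Br\`egman's inequality then permits a union bound
over the profiles. With many colors the host is so large that an embedding can
use almost any scale on either side. We therefore mark random rectangles at
all pairs of scales, as Fox~\cite{Fox} did for Stanley--Wilf limits. The
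difficulty is that no edge may have all $q$ colors excluded. Our new
ingredient is a rule under which excluding a color uses up digits of both
endpoints that are worth a factor of about $\sqrt n$, and no digit is used
twice. One further color is excluded at a scale that depends on the unused
digits. This last step supplies the exact additive term.

For the upper bounds, we track the proportion of cells of a grid that miss the
first few colors. Removing one more color multiplies this proportion by about
$n^{-1/2}$ and refines only one side of the grid. Alternating the sides halves
the cost of the refinement.

\medskip

Section~\ref{sec:prelim} collects the probabilistic and rounding tools.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and
Theorem~\ref{thm:all} in Section~\ref{sec:all}.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm. A \emph{line} of a matrix is a row
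or a column. Let $\pi$ be a permutation of $[m]$. For $I,J\subseteq[m]$ put
\[
   w(I,J)=|\{a\in I:\pi(a)\in J\}|.
\]
A matrix with colored entries \emph{contains $\pi$ in color $c$} if there are
rows $x_1<\dots<x_m$ and columns $y_1<\dots<y_m$ such that every entry
$(x_a,y_{\pi(a)})$ has color $c$. A zero-one matrix \emph{contains} $\pi$ if it
does so in color $1$. In such a matrix, $z(u,v)$ is the proportion of zeros in
the rows $u$ and columns $v$.

If some $q$-colored $N\times N$ matrix contains no monochromatic $\pi$, then
$\rt(M_\pi;q)>N$: give the edge $\{x,y\}$ with $x<y$ the color of the entry
$(x,y)$. If there is no such matrix, then $\rt(M_\pi;q)\le2N$, as one sees from
the edges between the two halves of $[2N]$. We therefore work with matrices.

We use the following consequence of Br\`egman's inequality~\cite{Bregman}.

\begin{lemma}[Chen, Lin and You~{\cite[Lemma~2.5]{CLY}}]\label{lem:avoid}
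Let $H\subseteq[m]\times[m]$, and let $\pi$ be a uniformly random permutation
of $[m]$. The probability that $(a,\pi(a))\notin H$ for all $a\in[m]$ is at
most $\exp(-|H|/(2m))$.
\end{lemma}

Our coloring is indexed by words over $[B]$ of length at most $h$. Words of
length $h$ are \emph{leaves}, and the \emph{children} of a word are its
extensions by one letter. We write $u|i$ for the prefix of $u$ of length $i$.
For a set $U$ of leaves, $U_i=\{x|i:x\in U\}$. Put
\[
   \Lambda=(\log B)^2,\qquad \Gamma=(\log B)^{4h}.
\]
A nonempty set $U$ of leaves is \emph{regular} if, for each $i\in[h]$, all
words in $U_{i-1}$ have the same number $d_i$ of children in $U_i$, and either
$d_i=1$ or $d_i\ge\Lambda$. In the second case $i$ is a \emph{branching level}
of $U$.

\begin{lemma}\label{lem:regular}
Fix $h\ge2$ and let $B$ be sufficiently large. If
$\omega\colon[B]^h\to\{0,1,\dots,B^h\}$ has total weight $W>0$, then there is a
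regular set $U$ with $\omega(x)\ge2W/(\Gamma|U|)$ for all $x\in U$.
\end{lemma}

\begin{proof}
There is a power of two $\omega_0$ such that the set $S$ of leaves with
$\omega_0\le\omega(x)<2\omega_0$ satisfies $|S|\omega_0\ge W/(2h\log B+2)$.
We prune $S$ at the levels $i=h,h-1,\dots,1$ in turn. When level $i$ is
reached, all surviving words of length $i$ have equally many surviving leaves
below them. Group the words of length $i-1$ by the dyadic range $[d,2d)$ that
contains their number of surviving children, and keep only the group with the
most children in total. Each word in this group retains $d$ of its children if
$d\ge\Lambda$, and one child otherwise. The number of leaves drops by a factor
of at most $2\Lambda(\log B+1)$. The final set $U$ is regular, and
$W/(|U|\omega_0)=O((\log B)^{3h+1})\le\Gamma/2$.
\end{proof}

The next lemma is proved by the iterated rounding of Beck and
Fiala~\cite{BF}; see also~\cite{Karp}.

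\begin{lemma}\label{lem:round}
Let $(\alpha_i)$ and $(\beta_j)$ be finitely many mutually independent random
variables with finite ranges, and let $f_{ij}\ge0$ be a function of $\alpha_i$
and $\beta_j$. If every line sum of the matrix $(\bbE f_{ij})$ is at most
$\tau>0$, then for some outcome every line sum of $(f_{ij})$ is at most
$36\tau$.
\end{lemma}

\begin{proof}
We fix values of the $\alpha_i$ for which the conditional expectations have
line sums at most $6\tau$. The same argument for the $\beta_j$ then finishes
the proof.

For a value $o$ of $\alpha_i$, let $a_{io}(j)=\bbE f_{ij}(o,\beta_j)$. Discard
the values with $\sum_ja_{io}(j)>2\tau$. By Markov's inequality they have
probability at most $1/2$. Let $x_{io}$ be the conditional probabilities of the
remaining values. Then
\[
   \sum_ox_{io}=1\quad\text{for all }i,
   \qquad
   \sum_{i,o}x_{io}a_{io}(j)\le2\tau\quad\text{for all }j.
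\]
Let $F=\{(i,o):0<x_{io}<1\}$, and call $j$ \emph{tight} if
$\sum_{(i,o)\in F}a_{io}(j)>4\tau$. Suppose that $F\ne\emptyset$. Fewer than
$|F|/2$ indices $j$ are tight. At most $|F|/2$ indices $i$ occur in $F$, since
each that occurs does so at least twice. Hence some nonzero vector supported on
$F$ can be added to $x$ without changing any sum $\sum_ox_{io}$ or any sum
$\sum_{i,o}x_{io}a_{io}(j)$ with $j$ tight. Move along it until another
coordinate reaches $0$ or $1$, and repeat until $F$ is empty.

The sum belonging to $j$ is constant while $j$ is tight, and afterwards it
changes by at most $4\tau$ in total. The final vector selects one value of each
$\alpha_i$, with row sums at most $2\tau$ and column sums at most $6\tau$.
\end{proof}

Call $(K,\eta)$ \emph{forcing} for $\pi$ if $\pi$ is contained in every
zero-one matrix that has at least $K$ rows, at least $K$ columns, and a
proportion at most $\eta$ of zeros. By averaging over submatrices, it suffices
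to check this for $K\times K$ matrices. Statements of the following kind
underlie the bounds of Cibulka and Kyn\v{c}l~\cite{CK} and of
Geneson~\cite{Geneson} on typical Stanley--Wilf limits.

\begin{lemma}\label{lem:typical}
Let $\ell=\lceil\sqrt m\rceil$ and $\eta=1/(600\,\ell\log m)$. Asymptotically
almost surely, $(4\ell^2,\eta)$ is forcing for a uniformly random permutation
$\pi$ of $[m]$.
\end{lemma}

\begin{proof}
Split $[m]$ into consecutive intervals $I_1,\dots,I_\ell$ of size at most
$\ell$. With $t=\lceil\log m\rceil$, the probability that $w(I_i,I_j)\ge t$ for
some $i,j$ is at most
\[
   \ell^2\binom{\ell}{t}\left(\frac{\ell}{m}\right)^t
   \le\frac{\ell^22^t}{t!}=o(1).
\]
So we may assume that $w(I_i,I_j)\le\log m$ for all $i,j$.

Take a $4\ell^2\times4\ell^2$ matrix with a proportion at most $\eta$ of
zeros, and split its rows and its columns into $2\ell$ intervals of length
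$2\ell$. The $2\ell\times2\ell$ matrix $(z(u,v))$ has average line sum at most
$2\ell\eta$. We can therefore choose row intervals $u_1<\dots<u_\ell$ and column
intervals $v_1<\dots<v_\ell$ whose line sums are at most $4\ell\eta$.

Map $I_i$ to consecutive rows of $u_i$, with a uniformly random offset
$\alpha_i\in\{0,\dots,\ell-1\}$. Likewise map $I_j$ to consecutive columns of
$v_j$ with offset $\beta_j$, all offsets being independent. Let $f_{ij}$ count
the pairs $(a,\pi(a))\in I_i\times I_j$ that land on a zero. Each such pair is
uniformly distributed on a quarter of $u_i\times v_j$, so
$\bbE f_{ij}\le4z(u_i,v_j)\log m$. By Lemma~\ref{lem:round}, for some offsets
every line sum of $(f_{ij})$ is at most $36\cdot16\ell\eta\log m<1$. Then all
$f_{ij}$ vanish, and the matrix contains $\pi$.
\end{proof}

Our last lemma removes one color. Given a colored $N\times N$ matrix and
divisors $R,S$ of $N$, split the rows into $R$ equal intervals and the columns
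into $S$ equal intervals. Let $\delta_t(R,S)$ be the proportion of the $RS$
resulting cells in which none of the colors $1,\dots,t$ occurs.

\begin{lemma}\label{lem:step}
Let $(K,2/\lambda)$ be forcing for $\pi$, and consider a colored $N\times N$
matrix that does not contain $\pi$ in color $t+1$. Suppose that $R$ and $SK$
divide $N$, that $R\ge2K\lambda^t$, and that $\delta_t(R,S)\ge\lambda^{-t}$.
Then $\delta_{t+1}(R,SK)\ge\lambda^{-t-1}$. The same holds with rows and
columns interchanged.
\end{lemma}

\begin{proof}
Call a cell of the $R\times S$ grid \emph{good} if it misses the colors
$1,\dots,t$. There are at least $2KS$ good cells, so at least half of them lie
in column intervals that have at least $K$ good cells. Let $v$ be such an
interval, and split it into $K$ equal parts. Form a zero-one matrix with one
row for each good cell of $v$ and one column for each part, writing $1$ where
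color $t+1$ occurs. This matrix does not contain $\pi$. Otherwise we could pick
an entry of color $t+1$ in each of the $m$ subcells used, and these entries
would form $\pi$ in color $t+1$. So a proportion at least $2/\lambda$ of the
subcells also miss color $t+1$. Summing over $v$ gives
$\delta_{t+1}(R,SK)\ge\frac12\lambda^{-t}\cdot\frac2\lambda$. The interchanged
statement has the same proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with the upper bound. Let $\ell=\lceil\sqrt m\rceil$ and
\[
   \lambda=\lceil1200\,\ell\log m\rceil,\qquad K=\lambda^2,
   \qquad N=2\lambda^{q+2}.
\]
By Lemma~\ref{lem:typical}, we may assume that $(K,2/\lambda)$ is forcing for
$\pi$. Suppose that a $q$-colored $N\times N$ matrix contains no monochromatic
$\pi$. Starting from $\delta_0=1$ and applying the two forms of
Lemma~\ref{lem:step} alternately, we obtain for $t=0,1,\dots,q$ that
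\[
\begin{aligned}
   \delta_t(2\lambda^{t+2},2\lambda^{t+1})&\ge\lambda^{-t}&&\text{if $t$ is even},\\
   \delta_t(2\lambda^{t+1},2\lambda^{t+2})&\ge\lambda^{-t}&&\text{if $t$ is odd}.
\end{aligned}
\]
Indeed, at step $t$ one side has $2K\lambda^t$ intervals, and the other side is
refined by the factor $K$. For $t=q$ this gives a cell with no color at all,
which is absurd. Hence $\rt(M_\pi;q)\le4\lambda^{q+2}$, as required.

We turn to the lower bound. Fix $q\ge2$ and an integer $s\ge2$, and let $m$ be
large in terms of both. Set
\[
   B=\lfloor m^{1/(2s+3)}\rfloor,\qquad
   k=2s+2,\qquad g=(q-1)s-1,\qquad g^*=g+s+1,\qquad h=g+k,
\]
and
\[
   L=B^{s+1},\qquad N=B^hL=B^{(q+2)s+2}.
\]
Split $[N]$ into $B^h$ intervals of length $L$, indexed by the leaves in
lexicographic order. For a word $u$, let $\blk u$ be the union of the intervals
of the leaves that extend $u$. If $u$ has length $i$, then $\blk u$ is an
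interval of length $B^{h-i}L$.

For every ordered pair $(u,v)$ of nonempty words, choose
$\xi(u,v)\in\{0,1,\dots,q\}$ and $\zeta(u,v)\in[q]$, all independently. Each
nonzero value of $\xi(u,v)$ has probability $1/B$, and $\zeta(u,v)$ is uniform.
The \emph{table} of $(u,v)$ is the array whose entry in position $(i,j)$ is
$\xi(u|i,v|j)$. A position $(i,j)$ is \emph{clear} if the table vanishes at all
$(i,j')$ with $j'<j$ and at all $(i',j)$ with $i'<i$.

Now let $(x,y)$ be a pair of leaves. We make the following definitions.
\begin{itemize}
\item A level $i\in[h]$ is \emph{idle} if the table vanishes at all $(i,j)$
with $j\le g$.
\item The \emph{pivot} $\rho=\rho(x,y)$ is the $k$th smallest idle level. If
there are fewer than $k$ idle levels, then $\rho=h$.
\item A position $(i,j)$ is \emph{active} if it is clear, its entry is nonzero,
and either $j\le g$ or $i>\rho$.
\item A color $c$ is \emph{banned} if it is the entry in at least $s$ active
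positions, or if $c=\zeta(x|\rho,y|g^*)$.
\end{itemize}
Whether $\rho(x,y)=i$ depends only on $x|i$ and $y|g$. It therefore makes sense
to say that a pair in $[B]^i\times[B]^{g^*}$ \emph{has pivot} $i$.

\begin{claim}\label{clm:color}
Every pair of leaves has a color that is not banned.
\end{claim}

\begin{proof}
No two active positions share a line, because they are clear and nonzero. If
all of them have $j\le g$, there are at most $g$ of them. Otherwise some active
position has $i>\rho$. Then $\rho<h$, so there are $k$ idle levels in $[\rho]$.
None of these rows contains an active position, and again there are at most
$h-k=g$ active positions. Since $g<(q-1)s$, they ban at most $q-2$ colors, and
$\zeta$ bans one more.
\end{proof}

Let $A$ be the $N\times N$ matrix in which all entries of
$\blk x\times\blk y$ receive the least color that is not banned for $(x,y)$.
Call a pair of words $(u,v)$ \emph{$c$-free} if no entry of
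$\blk u\times\blk v$ has color $c$.

We next isolate the pseudorandom properties that we need. A \emph{chain} is a
sequence $\cC=((i_1,j_1),\dots,(i_t,j_t))$ in $[h]^2$, with $1\le t\le s$, that
increases strictly in both coordinates. A pair
$(u,v)\in[B]^{i_t}\times[B]^{j_t}$ is \emph{$(\cC,c)$-ready} if all positions
of $\cC$ are clear in its table and the first $t-1$ of them have entry $c$. It
is \emph{$(\cC,c)$-complete} if, in addition, $\xi(u,v)=c$.

\begin{claim}\label{clm:pseudo}
The functions $\xi$ and $\zeta$ can be chosen so that the following hold.
\begin{enumerate}
\item[\textup{(i)}] For every word $u$ of length less than $h$ and every
nonempty word $v$, at most $\log B$ children $u'$ of $u$ have $\xi(u',v)\ne0$,
and at most $\log B$ have $\xi(v,u')\ne0$.
\item[\textup{(ii)}] Let $\cC$ be a chain ending at $(i,j)$, let $c\in[q]$, and
let $S\subseteq[B]^i$ and $S'\subseteq[B]^j$. If $S\times S'$ has
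$R\ge B\Lambda(|S|+|S'|)$ pairs that are $(\cC,c)$-ready, then at least
$R/(2B)$ of them are $(\cC,c)$-complete.
\item[\textup{(iii)}] Let $i\in[h]$, $c\in[q]$, $S\subseteq[B]^i$ and
$S'\subseteq[B]^{g^*}$. If $S\times S'$ has $R\ge\Lambda(|S|+|S'|)/(4h)$ pairs
with pivot $i$, then at least $R/(2q)$ of them have $\zeta(u,v)=c$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $t=\lfloor\log B\rfloor+1$. For given $u$ and $v$, property (i) fails with
probability at most $2\binom Bt(q/B)^t\le2q^t/t!$. This is smaller than any
fixed power of $1/B$, and there are $O(B^{2h})$ choices of $u$ and $v$.

In (ii), the set of ready pairs is determined by the values of $\xi$ on pairs
of words whose lengths are not $(i,j)$. Given these values, the number of
complete pairs is binomial with mean $R/B$. In (iii), the set of pairs with
pivot $i$ is determined by $\xi$. Given $\xi$, the number of these pairs with
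$\zeta(u,v)=c$ is binomial with mean $R/q$. A binomial variable with mean $\mu$
is below $\mu/2$ with probability at most $e^{-\mu/8}$. Hence a given instance
of (ii) or (iii) with $|S|+|S'|=\sigma\ge1$ fails with probability at most
$\exp(-\Lambda\sigma/(32hq))$. There are $O((2B^h)^\sigma)$ such instances.
Since $\Lambda=(\log B)^2$, the sum over all $\sigma$ is $o(1)$.
\end{proof}

Fix such $\xi$ and $\zeta$. Property (i) will be used in the following form,
and in its mirror image.
\begin{quote}
$(*)$\quad Let $i$ be a branching level of a regular set $U$, and let $v$ be a
word. Among the children $u\in U_i$ of any one word of $U_{i-1}$, a proportion
at most $h/\log B$ have $\xi(u,v')\ne0$ for some nonempty prefix $v'$ of $v$.
\end{quote}

The main step is to show that any $m$ rows and $m$ columns meet many $c$-free
rectangles, at a pair of scales where few words are needed to describe them.

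\begin{proposition}\label{prop:board}
Let $X,Y\subseteq[N]$ have size $m$, and let $c\in[q]$. There are $i,j\in[h]$
and nonempty sets $S\subseteq[B]^i$ and $S'\subseteq[B]^j$ such that
\begin{equation}\label{eq:board}
   \sum_{\substack{(u,v)\in S\times S'\\ (u,v)\text{ is $c$-free}}}
   |X\cap\blk u|\,|Y\cap\blk v|\ \ge\ m\Lambda\,(|S|+|S'|).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:regular} to the weights $|X\cap\blk x|$, and call the
resulting regular set $U$. By regularity,
\begin{equation}\label{eq:weight}
   |X\cap\blk u|\ge\frac{m}{\Gamma|U_i|}
   \qquad\text{for all $i\in[h]$ and $u\in U_i$.}
\end{equation}
Since $m\ge B^{2s+3}$, the case $i=h$ gives
$|U|\ge m/(\Gamma L)\ge B^{s+1}$. Let $i_0<h$ be the largest index with
$|U_{i_0}|=1$, so that all leaves of $U$ extend one word $u_0$ of length $i_0$.

Call a leaf $y$ \emph{saturated} if at least $k$ of the levels in $[i_0]$ are
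idle for $(x,y)$, where $x$ is any leaf extending $u_0$. This depends only on
$u_0$ and $y|g$. For all leaves $x$ extending $u_0$,
\begin{equation}\label{eq:sat}
   \rho(x,y)\le i_0\quad\text{if and only if}\quad y\text{ is saturated}.
\end{equation}
Either the saturated leaves or the unsaturated ones carry weight at least $m/2$
under $y\mapsto|Y\cap\blk y|$. Apply Lemma~\ref{lem:regular} to this class. We
obtain a regular set $V$ whose leaves are all saturated or all unsaturated, and
for which the analogue of \eqref{eq:weight} holds. Words of length $g^*$ have
intervals of length $B^{2s+2}$, so
\begin{equation}\label{eq:V}
   |V|\ge B^{s+1},\qquad |V_{g^*}|\ge\frac{m}{\Gamma B^{2s+2}}\ge\Lambda.
\end{equation}

We shall find $i$ and $j$ such that a proportion at least $p$ of the pairs in
$U_i\times V_j$ are $c$-free, where
\begin{equation}\label{eq:goal}
   p\,B^{2s+3}\ge\Gamma^2\Lambda\,(|U_i|+|V_j|).
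\end{equation}
This suffices. Indeed, with $S=U_i$ and $S'=V_j$, the left side of
\eqref{eq:board} is at least $pm^2/\Gamma^2$ by \eqref{eq:weight} and its
analogue.

\medskip\noindent
\emph{Case 1: $|V_g|\ge B^{s+1}$, or the leaves of $V$ are saturated.}
For $t\in[s]$, let $i_t$ be the least index with $|U_{i_t}|\ge B^{t+1}$, and let
$j_t$ be the least index with $|V_{j_t}|\ge B^{t+1}$. Each level multiplies the
number of words by at most $B$. Hence
\[
   B^{t+1}\le|U_{i_t}|,|V_{j_t}|<B^{t+2},
\]
and $\cC_t=((i_1,j_1),\dots,(i_t,j_t))$ is a chain with $i_1>i_0$. Moreover,
$i_t$ is a branching level of $U$ and $j_t$ is a branching level of $V$.

We prove by induction on $t$ that a proportion at least $(4B)^{-t}$ of
$U_{i_t}\times V_{j_t}$ is $(\cC_t,c)$-complete. Let $G$ be the set of pairs in
$U_{i_t}\times V_{j_t}$ that extend a $(\cC_{t-1},c)$-complete pair; for $t=1$,
let $G$ be the whole product. By regularity and induction, $G$ has proportion at
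least $(4B)^{1-t}$. Membership of $(u,v)$ in $G$ does not depend on the last
letter of $u$ or of $v$. So by $(*)$ and its mirror image, the position
$(i_t,j_t)$ is clear for all but a proportion $2h/\log B\le1/2$ of $G$. The
number $R$ of $(\cC_t,c)$-ready pairs therefore satisfies
\[
   R\ge\tfrac12(4B)^{1-t}|U_{i_t}||V_{j_t}|
    \ge4^{-t}B^2\,(|U_{i_t}|+|V_{j_t}|)
    \ge B\Lambda\,(|U_{i_t}|+|V_{j_t}|).
\]
By Claim~\ref{clm:pseudo}(ii), at least
$R/(2B)\ge(4B)^{-t}|U_{i_t}||V_{j_t}|$ pairs are complete. This finishes the
induction.

Let $(u,v)\in U_{i_s}\times V_{j_s}$ be $(\cC_s,c)$-complete, and let $x$ and
$y$ be any leaves extending $u$ and $v$. The $s$ positions of $\cC_s$ are clear
in the table of $(x,y)$ and have entry $c$. If $j_s\le g$, they are all active.
If $j_s>g$, then $|V_g|<B^{s+1}$, so the leaves of $V$ are saturated. Since $y$
shares its first $g$ letters with one of them, $y$ is saturated too. Then
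$\rho(x,y)\le i_0<i_1$ by \eqref{eq:sat}, and again all $s$ positions are
active. In either case $c$ is banned for $(x,y)$, so $(u,v)$ is $c$-free. Thus
\eqref{eq:goal} holds with $(i,j)=(i_s,j_s)$ and $p=(4B)^{-s}$, because
$|U_{i_s}|+|V_{j_s}|<2B^{s+2}$.

\medskip\noindent
\emph{Case 2: $|V_g|<B^{s+1}$, and the leaves of $V$ are unsaturated.}
Now $|V_{g^*}|\le B^{s+1}|V_g|<B^{2s+2}$. Let $i'$ be the $k$th branching level
of $U$, or $i'=h$ if there are fewer than $k$. Then
$|U_{i'}|\le B^k=B^{2s+2}$.

By $(*)$, for a proportion at least $1-h^2/\log B\ge1/2$ of the pairs
$(x,y)\in U\times V$, every branching level of $U$ is idle. These pairs have
$\rho(x,y)\le i'$, and also $\rho(x,y)>i_0$ by \eqref{eq:sat}. So some $i$ with
$i_0<i\le i'$ is the pivot of a proportion at least $1/(2h)$ of $U\times V$.
By regularity, the same proportion of $U_i\times V_{g^*}$ has pivot $i$.

We have $|U_i|\ge\Lambda$ because $i>i_0$, and $|V_{g^*}|\ge\Lambda$ by
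\eqref{eq:V}. Hence
\[
   \frac{|U_i||V_{g^*}|}{2h}\ge\frac{\Lambda(|U_i|+|V_{g^*}|)}{4h}.
\]
By Claim~\ref{clm:pseudo}(iii), a proportion at least $1/(4hq)$ of the pairs
$(u,v)\in U_i\times V_{g^*}$ have pivot $i$ and $\zeta(u,v)=c$. These pairs are
$c$-free. Thus \eqref{eq:goal} holds with $j=g^*$ and $p=1/(4hq)$, because
$|U_i|+|V_{g^*}|\le2B^{2s+2}$.
\end{proof}

It remains to take the union bound over coarse profiles, as in~\cite{CLY}.

\begin{proposition}\label{prop:random}
For a uniformly random permutation $\pi$ of $[m]$, the probability that $A$
contains a monochromatic $\pi$ is $o(1)$.
\end{proposition}

\begin{proof}
For every color $c$ and all sets $X=\{x_1<\dots<x_m\}$ and
$Y=\{y_1<\dots<y_m\}$ in $[N]$, fix $i,j,S,S'$ as in
Proposition~\ref{prop:board}. For $u\in S$ and $v\in S'$, let
\[
   I_u=\{a\in[m]:x_a\in\blk u\},\qquad J_v=\{a\in[m]:y_a\in\blk v\}.
\]
These are intervals of $[m]$. The \emph{profile} of $(c,X,Y)$ consists of $c$,
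$S$, $S'$ and the intervals $I_u$ and $J_v$, and its \emph{size} is
$\sigma=|S|+|S'|$. The set of profiles does not depend on $\pi$. The number of
profiles of size $\sigma$ is at most
\[
   qh^2(2B^h)^\sigma m^{2\sigma}=\exp(O(\sigma\log B)).
\]

A profile determines the union $H$ of the rectangles $I_u\times J_v$ over all
$c$-free pairs $(u,v)\in S\times S'$. These rectangles are disjoint, so
$|H|\ge m\Lambda\sigma$ by \eqref{eq:board}. If the rows $X$ and columns $Y$
carry $\pi$ in color $c$, then no pair $(a,\pi(a))$ lies in $H$. By
Lemma~\ref{lem:avoid}, the probability in question is at most
\[
   \sum_{\sigma\ge2}\exp\left(O(\sigma\log B)-\tfrac12\sigma(\log B)^2\right)
   =o(1).\qedhere
\]
\end{proof}

Consequently, asymptotically almost surely,
\[
   \rt(M_\pi;q)>N=\Omega\left(n^{\frac{(q+2)s+2}{2s+3}}\right).
\]
The exponent tends to $q/2+1$ as $s\to\infty$. Taking $s$ large in terms of $q$
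and $\eps$ completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

We need a substitute for Lemma~\ref{lem:typical} that holds for every
permutation, and we can afford any matrix of polynomial size. The scheme of
repeatedly cutting the pattern while subdividing the host at a random depth
comes from~\cite{SW}, where it is used to bound Stanley--Wilf limits. We give a
full proof in the form required here.

\begin{proposition}\label{prop:dense}
For every $\eps>0$ there is an integer $T$ such that, for all sufficiently
large $m$, the pair $(m^T,m^{-1/2-\eps})$ is forcing for every permutation
$\pi$ of $[m]$.
\end{proposition}

\begin{proof}
Choose $\theta\in(0,1)$ and an integer $b\ge4$ with
\begin{equation}\label{eq:theta}
   \theta\left(\tfrac12+\eps\right)>\tfrac12+\log_b216,
\end{equation}
and put $k=4b$. There is a constant $C_0$ such that any nonnegative reals
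$z_1,\dots,z_{k^2}$ with mean $\bar z$ satisfy
\begin{equation}\label{eq:concave}
   \max_iz_i^\theta\le2\bar z^\theta
   +C_0\Bigl(\bar z^\theta-\frac1{k^2}\sum_iz_i^\theta\Bigr).
\end{equation}
To see this, scale so that $\bar z=1$. The bracket is nonnegative by concavity.
On the compact set where $\max_iz_i^\theta\ge2$, it is positive by strict
concavity, and hence bounded away from zero. The left side is at most $k^2$.

Fix an integer $G\ge2C_0$, and let $D=\lceil\log_bm\rceil$, $K=k^{GD}$ and
$\eta=m^{-1/2-\eps}$. For large $m$ we have $K\le m^{3G}$. Take a $K\times K$
matrix with a proportion at most $\eta$ of zeros. On each side, the whole
interval $[K]$ has depth $0$, and every interval of depth less than $GD$ is
split into $k$ equal children.

For $d=0,1,\dots,D$, we construct partitions $\mathcal I$ and $\mathcal J$ of
$[m]$ into intervals, with the following properties.
\begin{enumerate}
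\item[(a)] Every part is a singleton or has size at most $m/b^d$.
\item[(b)] The parts $I\in\mathcal I$ are assigned disjoint row intervals $u_I$
of depth at most $Gd$, in the same order. The parts $J\in\mathcal J$ are
assigned column intervals $v_J$ in the same way.
\item[(c)] Every line sum of the matrix
$\bigl(\sqrt{w(I,J)}\,z(u_I,v_J)^\theta\bigr)$ is at most
$\tau_d=216^d\sqrt m\,\eta^\theta$.
\end{enumerate}
The trivial partitions work for $d=0$. For $d=D$, all parts are singletons, and
$\tau_D<1$ for large $m$ by \eqref{eq:theta}. Then the rectangle assigned to
each pair $(a,\pi(a))$ contains a one, so the matrix contains $\pi$. It remains
to pass from $d<D$ to $d+1$.

\medskip\noindent
\emph{Choosing host intervals.}
For each $I$, choose $g\in\{0,\dots,G-1\}$ uniformly, and let $\alpha_I$ be a
uniformly random descendant of $u_I$ lying $g$ levels below it. Choose
$\beta_J\subseteq v_J$ in the same way, making all choices independently. Let
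$Y_{IJ}$ be the maximum of $z(u,v)^\theta$ over the children $u$ of $\alpha_I$
and $v$ of $\beta_J$.

Fix $I$ and $J$. For $0\le g,g'\le G$, let $\Phi(g,g')$ be the average of
$z(u,v)^\theta$ over the descendants $u$ of $u_I$ and $v$ of $v_J$ that lie $g$
and $g'$ levels below them. By concavity,
$0\le\Phi(g,g')\le z(u_I,v_J)^\theta$. By \eqref{eq:concave},
\[
\begin{aligned}
   \bbE Y_{IJ}
   &\le\frac1{G^2}\sum_{0\le g,g'<G}
     \Bigl(2\Phi(g,g')+C_0\bigl(\Phi(g,g')-\Phi(g+1,g'+1)\bigr)\Bigr)\\
   &\le\left(2+\frac{2C_0}{G}\right)z(u_I,v_J)^\theta
    \le3z(u_I,v_J)^\theta,
\end{aligned}
\]
since the differences telescope along $2G-1$ diagonals. By
Lemma~\ref{lem:round}, we can fix all $\alpha_I$ and $\beta_J$ so that every
line sum of $\bigl(\sqrt{w(I,J)}\,Y_{IJ}\bigr)$ is at most $\tau=108\tau_d$.

\medskip\noindent
\emph{Cutting the pattern.}
For a subinterval $I'$ of $I\in\mathcal I$, put
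$F(I')=\sum_J\sqrt{w(I',J)}\,Y_{IJ}$. Call $I'$ \emph{heavy} if
$F(I')>\tau/\sqrt b$ or $|I'|>|I|/b$. By the Cauchy--Schwarz inequality, the
values of $F$ on $t$ disjoint subintervals sum to at most
$\sqrt t\,F(I)\le\sqrt t\,\tau$. Hence $I$ has at most $2b-2$ disjoint heavy
subintervals. Repeatedly remove the shortest heavy initial segment of what is
left of $I$, and split off its last element. This cuts $I$ into at most
$4b-3\le k$ intervals, each of which is a singleton or is not heavy. Assign
them in order to distinct children of $\alpha_I$. Cut each $J\in\mathcal J$ in
the same way, and assign its parts to children of $\beta_J$.

Properties (a) and (b) are immediate. For (c), consider a new part
$I'\subseteq I$. If $I'$ is a singleton, its line sum has one term, which is at
most $F(I)\le\tau$. Otherwise $I'$ is not heavy. Each $J$ was cut into at most
$k$ parts $J'$, so the line sum of $I'$ is at most
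\[
   \sum_J\sum_{J'\subseteq J}\sqrt{w(I',J')}\,Y_{IJ}
   \le\sqrt k\,F(I')\le2\tau=\tau_{d+1}.
\]
The same bound holds for the columns. This proves the proposition with $T=3G$.
\end{proof}

Apply Proposition~\ref{prop:dense} with $\eps/3$ in place of $\eps$, and put
$\lambda=\lceil2m^{1/2+\eps/3}\rceil$. Since $\lambda^2\ge m$, there is an
integer $T=T(\eps)$ such that $(K,2/\lambda)$ is forcing for every $\pi$, where
$K=\lambda^T$. Refining by a factor $K$ is now expensive, so we remove the
colors in batches of $k=\lceil\sqrt q\rceil$ and pay for the refinement only
once per batch.

\begin{claim}\label{clm:batch}
Let $E\ge\max\{k+T,kT\}$ be an integer. If a colored $\lambda^E\times\lambda^E$
matrix contains no monochromatic $\pi$, then any $k$ prescribed colors are
absent from some square submatrix of order $\lambda^{E-k-T}$.
\end{claim}

\begin{proof}
Name the colors $1,\dots,k$, and let $R=\lambda^{k+T}$. Then $R\ge2K\lambda^t$
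for all $t<k$. Applying Lemma~\ref{lem:step} $k$ times, always refining the
columns, gives $\delta_k(R,K^k)\ge\lambda^{-k}$. So one of the $R$ row
intervals misses all $k$ colors in at least $\lambda^{E-k}$ columns. This
interval has $\lambda^{E-k-T}$ rows.
\end{proof}

Let $p=\lceil q/k\rceil\le k$ and $E=p(k+T)+kT$. Suppose that a $q$-colored
$\lambda^E\times\lambda^E$ matrix contains no monochromatic $\pi$. Add unused
colors until there are $pk$ of them, and apply Claim~\ref{clm:batch} $p$ times.
The result is a nonempty matrix with no colors, which is impossible. Since
$E\le q+(2T+1)k$, and $2\le\lambda\le n^{1/2+\eps/2}$ for large $n$, we obtain
\[
   \rt(M_\pi;q)\le2\lambda^E
   \le n^{(1/2+\eps/2)\left(q+(2T+1)\lceil\sqrt q\rceil+1\right)}
   \le n^{(1/2+\eps)q+C_\eps}
\]
for a constant $C_\eps$ that depends only on $\eps$. Theorem~\ref{thm:all}
follows.

\bigskip\noindent
\textbf{Concluding remarks.}
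For almost all matchings with interval chromatic number two, the $q$-color
exponent is exactly $q/2+1$. For the worst such matching we have determined the
leading constant, but not the lower-order term: its exponent is at least
$q/2+1$ and at most $q/2+o(q)$. We do not know whether it equals $q/2+1$ for
any $q\ge3$. By the argument at the start of Section~\ref{sec:main}, it would
do so if Proposition~\ref{prop:dense} held with $m^{1+\eps}$ in place of $m^T$.

\bigskip\noindent
\textbf{Declaration on the use of AI.}
The arguments and the text of this paper were produced by an AI system. They
have not been independently refereed.

\end{document}
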